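\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\B{\{0,1\}}
\def\K{\mathcal{K}}

\title{Aligned positive circuits and maximal number of attractors\\
in discrete dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a self-map of a product of $n$ finite intervals of integers.
Richard bounded the number of asynchronous attractors of $F$ by means of a
set of vertices meeting all the local positive circuits. We prove a stronger
bound, in which the set may vary with a state $x$ and only has to meet the
circuits whose signs are aligned with $x$. For Boolean networks, the resulting
bound is optimal up to a constant factor in the exponent. It implies that the
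number of attractors is polynomial in $n$ when the maximal number $\nu^+$ of
disjoint positive circuits is bounded. We then show that no bound depending
on $\nu^+$ alone exists: a Boolean network with $\nu^+=1$ can have $n^{1/4}$
fixed points. With three levels per component, a network with $\nu^+=1$ can
have $n^{\Omega(\log n)}$ fixed points.

\medskip\noindent
\emph{Key words:} Discrete dynamical system, Boolean network, Interaction
graph, Positive circuit, Attractor, Fixed point.
\end{abstract}

\section{Introduction}

We study how many attractors a map $F:X\to X$ can have when
$X=\prod_{i=1}^nX_i$ is a product of finite intervals of integers. Such a map
is called a \emph{network}, and a \emph{Boolean network} if $X=\B^n$. Networks
are standard models of gene regulation. Their attractors, which include the
fixed points, represent the possible long-term behaviors of a cell.
Experiments seldom determine $F$. They rather give its \emph{interaction
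graph} $G(F)$, whose positive and negative edges record activations and
inhibitions. Hence the question: \emph{how many attractors does a given
interaction graph allow?}

The answer involves the \emph{positive circuits}, those with an even number
of negative edges. The graph $G(F)$ is a union of \emph{local} interaction
graphs, and Richard and Comet \cite{RC07} proved that the attractor is unique
if none of these has a positive circuit. Richard extended this result, and a
Boolean bound of Aracena, Demongeot and Goles \cite{ADG04,A08}, as follows
(the full statement is recalled in Section~\ref{sec:result}).

\begin{theorem}[\cite{R09}]\label{intro:richard}
If a set $I$ of vertices meets every positive circuit of every local
interaction graph, then $F$ has at most $\prod_{i\in I}|X_i|$ attractors.
\end{theorem}

In particular, a Boolean network has at most $2^{\tau^+}$ attractors, where
$\tau^+$ is the least number of vertices meeting all the positive circuits of
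$G(F)$. To our knowledge, Richard's theorem is still the best general bound on
attractors. It has been refined for AND-NOT networks \cite{T25}. For fixed
points, there are also bounds from coding theory \cite{GRR15}, bounds using
negative circuits \cite{R18}, and the following bound of Aracena, Richard and
Salinas, which uses the maximal number $\nu^+$ of vertex-disjoint positive
circuits of $G(F)$.

\begin{theorem}[\cite{ARS17}]\label{intro:ars}
The number of fixed points of a Boolean network is at most the sum of the
$\nu^++1$ largest binomial coefficients $\binom{\tau^*_m}{j}$.
\end{theorem}

Here $\tau_m^*$ is the size of a particular set of vertices meeting all the
circuits. So $\tau^*_m\geq\tau^+$, and this bound is again exponential in
$\tau^+$. Now $\tau^+$ can grow as a power of $n$ even if $\nu^+=1$ (see
\cite{GKKW} and Section~\ref{sec:compare}). One would thus like to know
whether \emph{the number of fixed points is bounded by a function of $\nu^+$
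alone}, a question that we remember from \cite{ARS17,R19}.

Our main result, Theorem~\ref{theo:main}, contains the full form of
Theorem~\ref{intro:richard}. It shows that the positive circuits need not be
met all at once. To state a weak form, let $F$ be Boolean and $x\in\B^n$. Let
$G^x$ be the subgraph of $G(F)$ made of the positive edges $j\to i$ with
$x_j=x_i$ and the negative edges $j\to i$ with $x_j\neq x_i$. Write $\tau(H)$
for the least number of vertices meeting all the circuits of a graph $H$, and
put
\[
\beta=\max_{x\in\B^n}\tau(G^x).
\]
All the circuits of $G^x$ are positive, so $\beta\leq\tau^+$.

\begin{theorem}\label{intro:beta}
Let $1\leq t\leq n$. A Boolean network with $n$ components and $\beta\leq t$
has at most
\[
\sum_{j=0}^t\binom nj\leq\Big(\frac{en}{t}\Big)^t
\]
attractors. Some such network has at least $(2n/t)^{t/9}$ fixed points.
\end{theorem}

So the maximal number of attractors is $(2n/t)^{\Theta(t)}$ over the whole
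range of $n$ and $t$. We also answer the question about $\nu^+$. The answer is
negative, but a bound polynomial in $n$ holds instead, and it holds only in
the Boolean case.

\begin{theorem}\label{intro:nu}\leavevmode
\begin{enumerate}
\item[(a)] There is a function $h$, with $h(1)=3$, such that a Boolean network
with $n$ components and $\nu^+\leq k$ has at most $(n+1)^{h(k)}$ attractors.
\item[(b)] For every $m\geq1$, there is a Boolean network with at most $16^m$
components, $\nu^+=\beta=1$, $\tau^+=m$, and $2^m$ fixed points.
\item[(c)] For every $m\geq1$, there is a network with $2^{O(m)}$ components,
$|X_i|\leq3$ for all $i$, $\nu^+=1$, and at least $2^{m^2}$ fixed points.
\end{enumerate}
\end{theorem}

Sections~\ref{sec:async} and~\ref{sec:jac} give the definitions, including
that of a circuit aligned with a state. Section~\ref{sec:result} proves the
main result and the upper bounds above. Section~\ref{sec:lower} gives the
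constructions. Section~\ref{sec:comments} compares the bounds, rules out
another natural strengthening, and says what remains open.

\section{Asynchronous dynamics and attractors}\label{sec:async}

We keep the setting of \cite{R09}. Each interval $X_i$ has at least two
elements, $F=(f_1,\dots,f_n)$, and $e_i$ is the $i$th unit vector.

\begin{definition}
The \emph{asynchronous state transition graph} $\Gamma(F)$ has vertex set $X$.
It has an edge from $x$ to $x+e_i$ when $f_i(x)>x_i$, and an edge from $x$ to
$x-e_i$ when $f_i(x)<x_i$.
\end{definition}

\begin{definition}
A \emph{trap domain} is a non-empty set of states that no edge of $\Gamma(F)$
leaves. An \emph{attractor} is an inclusion-minimal trap domain.
\end{definition}

A non-empty intersection of trap domains is a trap domain, so distinct
attractors are disjoint. The attractors of size one are the fixed points.
Hence our upper bounds, stated for attractors, apply to fixed points, and our
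lower bounds, stated for fixed points, apply to attractors.

\section{Local interaction graphs and aligned circuits}\label{sec:jac}

An \emph{interaction graph} has vertex set $\{1,\dots,n\}$, and its edges are
triples $(j,s,i)$, going from $j$ to $i$ with sign $s\in\{-1,1\}$. Circuits are
directed and have no repeated vertex; loops are circuits. The sign of a
circuit is the product of the signs of its edges. Let
\[
X'=\{(z,v)\in X\times\{-1,1\}^n: z+v\in X\}.
\]

\begin{definition}[\cite{RC07,R09}]
For $(z,v)\in X'$, the \emph{local interaction graph} $G_F(z,v)$ has the edge
$(j,s,i)$ when the \emph{threshold} $z_i+v_i/2$ lies strictly between $f_i(z)$
and $f_i(z+v_je_j)$, and $s$ is the sign of
\[
\frac{f_i(z+v_je_j)-f_i(z)}{v_j}.
\]
The \emph{global interaction graph} $G(F)$ is the union of the local ones. We
denote by $T_i$ the set of thresholds $z_i+v_i/2$, taken over the $(z,v)\in X'$
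such that $i$ lies on a positive circuit of $G_F(z,v)$.
\end{definition}

Note that $|T_i|\leq|X_i|-1$.

\begin{definition}
A \emph{local circuit} is a triple $(C,z,v)$, where $(z,v)\in X'$ and $C$ is a
circuit of $G_F(z,v)$. It is \emph{aligned with} a state $x$ if every edge
$(j,s,i)$ of $C$ satisfies
\[
s=v_jv_i\qquad\text{and}\qquad v_i(z_i-x_i)\geq0.
\]
A \emph{feedback set at $x$} is a set of vertices that meets $C$ for every
local circuit $(C,z,v)$ aligned with~$x$.
\end{definition}

[The second condition says that $v$ points away from $x$ on $C$. The first
says that each vertex of $C$, when it moves away from $x$, pushes the next one
away from $x$.]

\begin{rem}\label{rem:positive}
An aligned circuit has sign $\prod_{i\in C}v_i^2=1$. So a set that meets all
the positive circuits of all the local graphs is a feedback set at every
state.
\end{rem}

\begin{rem}\label{rem:boolean}
If $X=\B^n$, alignment forces $z_i=x_i$ and $v_i=1-2x_i$ on $C$, so that $C$ is
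a circuit of $G^x$. Every state thus has a feedback set of size at most
$\beta$.
\end{rem}

\section{Aligned circuits and attractors}\label{sec:result}

The main theorem of \cite{R09} is the following.

\begin{theorem}[\cite{R09}]\label{theo:richard}
If $I$ meets every positive circuit of every $G_F(z,v)$, then $\Gamma(F)$ has
at most $\prod_{i\in I}(|T_i|+1)$ attractors.
\end{theorem}

We replace the single set $I$ by a family of sets.

\begin{theorem}[main result]\label{theo:main}
Let $\K$ be a family of subsets of $\{1,\dots,n\}$, closed under taking
subsets. Suppose that every state has a feedback set in $\K$, or only that
every attractor contains such a state. Then the number of attractors of
$\Gamma(F)$ is at most
\[
\sum_{J\in\K}\ \prod_{i\in J}|T_i|.
\]
\end{theorem}

By Remark~\ref{rem:positive}, Theorem~\ref{theo:richard} follows by taking for
$\K$ the family of all the subsets of $I$. In its first form, the hypothesis
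depends only on the map $G_F$, as does that of Theorem~\ref{theo:richard}.

We first show that any two attractors are separated by an aligned circuit.
For two fixed points of a Boolean network and the graph $G^x$, this is due to
Aracena \cite{A08} (see \cite[Lemma~3]{R18}). The use of a closest pair of
states comes from the proofs of the local Thomas rule \cite{RRT08,RC07}.

\begin{lemma}\label{lem:separate}
Let $x$ and $y$ belong to distinct attractors. There is a local circuit
$(C,z,v)$ aligned with $x$ such that, for every vertex $i$ of $C$, the
threshold $z_i+v_i/2$ lies strictly between $x_i$ and $y_i$.
\end{lemma}

\begin{proof}
Let $\sigma_i=1$ if $x_i\leq y_i$, and $\sigma_i=-1$ otherwise. Call a pair
$(p,q)$ of distinct states \emph{ordered} if
\[
\sigma_ix_i\leq\sigma_ip_i\leq\sigma_iq_i\leq\sigma_iy_i\qquad(i=1,\dots,n).
\]
Call it \emph{divergent} if it is ordered and, for all $i$ with $p_i\neq q_i$,
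\begin{equation}\label{eq:div}
\sigma_if_i(p)\leq\sigma_ip_i\qquad\text{and}\qquad
\sigma_if_i(q)\geq\sigma_iq_i.
\end{equation}

Divergent pairs exist. Indeed, let $A$ and $A'$ be the attractors of $x$ and
$y$. The pair $(x,y)$ is ordered, so we may choose an ordered pair
$(p,q)\in A\times A'$ minimizing $\|p-q\|_1$. If the first inequality of
\eqref{eq:div} fails for some $i$ with $p_i\ne q_i$, then
$p+\sigma_ie_i\in A$. This state differs from $q$ since $A\cap A'=\emptyset$,
and we get a closer ordered pair. If the second inequality fails, we use
$q-\sigma_ie_i\in A'$ in the same way.

Now let $(z,q)$ minimize $\|z-q\|_1$ among \emph{all} the divergent pairs, and
let $D=\{i:z_i\neq q_i\}$. We claim that for each $j\in D$ there is $i\in D$
with
\begin{equation}\label{eq:edge}
\sigma_if_i(z)\leq\sigma_iz_i<\sigma_if_i(z+\sigma_je_j).
\end{equation}
The left inequality holds for all $i\in D$. For the right one, put
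$p=z+\sigma_je_j$. If $p=q$, take $i=j$ and use \eqref{eq:div}. Otherwise
$(p,q)$ is ordered and, by minimality, not divergent. The inequalities on $q$
still hold. So some $i$ with $p_i\neq q_i$ satisfies
$\sigma_if_i(p)>\sigma_ip_i\geq\sigma_iz_i$, and this $i$ is in $D$. The claim
is proved.

Choose $v$ with $(z,v)\in X'$ and $v_i=\sigma_i$ for $i\in D$. By
\eqref{eq:edge}, each $j\in D$ is the origin of an edge $(j,v_jv_i,i)$ of
$G_F(z,v)$ with $i\in D$. As $D\neq\emptyset$, these edges contain a circuit
$C$. For $i\in D$ we have $v_ix_i\leq v_iz_i<v_iy_i$. Hence $(C,z,v)$ is
aligned with $x$, and its thresholds lie between $x$ and $y$.
\end{proof}

The count below adapts the algebraic argument used for teaching sets by Samei,
Semukhin, Yang and Zilles \cite{SSYZ}.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
In each attractor $A$, choose a state $x^A$ with a feedback set $I_A\in\K$.
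Define $\delta_{A,i}:X\to\mathbb R$ by $\delta_{A,i}(y)=0$ if some element of
$T_i$ lies between $x^A_i$ and $y_i$, and $\delta_{A,i}(y)=1$ otherwise. Put
\[
\delta_A=\prod_{i\in I_A}\delta_{A,i}.
\]
Clearly $\delta_A(x^A)=1$. Let $A'\neq A$, and apply Lemma~\ref{lem:separate}
to $x^A$ and $x^{A'}$. The resulting circuit is aligned with $x^A$, so it has a
vertex $i\in I_A$. It is positive, so its threshold at $i$ belongs to $T_i$.
This threshold lies between $x_i^A$ and $x_i^{A'}$, so $\delta_A(x^{A'})=0$.
The functions $\delta_A$ are therefore linearly independent.

For $\theta\in T_i$, let $u_{i,\theta}(y)$ be $1$ if $y_i>\theta$ and $0$
otherwise. The function $\delta_{A,i}$ depends only on $y_i$ and changes value
only across elements of $T_i$. So it is a linear combination of the constant
$1$ and the $u_{i,\theta}$. Expanding the product, we see that $\delta_A$ is a
linear combination of the functions
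\[
\prod_{i\in J}u_{i,\theta_i},\qquad J\in\K,\quad
(\theta_i)_{i\in J}\in\prod_{i\in J}T_i.
\]
These span a space of dimension at most $\sum_{J\in\K}\prod_{i\in J}|T_i|$.
\end{proof}

\begin{corollary}\label{cor:ball}
If $|X_i|\leq q$ for all $i$, and every attractor contains a state with a
feedback set of size at most $t$, then $\Gamma(F)$ has at most
$\sum_{j=0}^t\binom nj(q-1)^j$ attractors.
\end{corollary}

\begin{proof}
Take for $\K$ the family of sets of size at most $t$.
\end{proof}

With Remark~\ref{rem:boolean}, this gives the upper bound of
Theorem~\ref{intro:beta}. To pass to $\nu^+$, we use the theorem of Reed,
Robertson, Seymour and Thomas \cite{RRST}: \emph{there is a function $h$ such
that every directed graph $H$ without $k+1$ vertex-disjoint circuits satisfies
$\tau(H)\leq h(k)$}. One can take $h(1)=3$ \cite{M93}. According to the recent
preprint \cite[Corollary~14.5]{C26}, one can also take $h(k)=k^{O(1)}$.

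\begin{corollary}\label{cor:nu}
A Boolean network with $\nu^+\leq k$ has at most
$\sum_{j=0}^{h(k)}\binom nj\leq(n+1)^{h(k)}$ attractors.
\end{corollary}

\begin{proof}
Every circuit of $G^x$ is a positive circuit of $G(F)$. So $G^x$ has no $k+1$
disjoint circuits, and $\beta\leq h(k)$. Apply Remark~\ref{rem:boolean} and
Corollary~\ref{cor:ball}.
\end{proof}

This is Theorem~\ref{intro:nu}(a).

\section{Many fixed points without disjoint positive circuits}\label{sec:lower}

Our networks are drawn on a cylinder, and a circuit can be positive only if it
touches a given boundary. Graphs of this shape are known to have small $\nu^+$
and large $\tau^+$ \cite[Figure~1]{GKKW}. Our task is to make them carry many
fixed points.

\subsection{Programs and their networks}

A \emph{word space} is a product of intervals, each equal to $\B$ or
$\{0,1,2\}$, whose positions are numbered from left to right. For a bit or a
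binary word $y$, we write $\bar y$ for its complement.

\begin{definition}
A \emph{monotone step} is a non-decreasing map $\varphi$ between two word
spaces whose dependencies do not cross: if $\varphi_{p'}$ depends on entry $p$,
$\varphi_{q'}$ depends on entry $q$, and $p<q$, then $p'\leq q'$. A \emph{flip}
complements the first entry of a word, which must range over $\B$, and keeps
the other entries. A \emph{program} is a sequence of monotone steps and flips
\[
Y_0\xrightarrow{\ \varphi^1\ }Y_1\xrightarrow{\ \varphi^2\ }\cdots
\xrightarrow{\ \varphi^L\ }Y_L,\qquad L\geq1.
\]
\end{definition}

For instance, let $g$ be non-decreasing. Replacing two consecutive entries
$(a,b)$ by $(a,g(a,b),b)$ is a monotone step, and it remains so if we drop $a$,
$b$ or both. Running a program on a prefix of a longer word, while copying the
remaining entries, gives again a program.

Suppose that $Y_0=Y_L$ and that this space is binary. The \emph{network of the
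program} is the self-map of $Y_0\times\dots\times Y_L$ given by
\[
F(y^0,\dots,y^L)=\big(\overline{y^L},\varphi^1(y^0),\dots,\varphi^L(y^{L-1})\big).
\]
Its fixed points are in bijection with the words $y\in Y_0$ that the program
sends to $\bar y$.

\begin{lemma}\label{lem:cylinder}
Let $F$ be the network of a program. If all the circuits of a subgraph $H$ of
$G(F)$ are positive, then $\tau(H)\leq1$. In particular $\nu^+\leq1$, and
$\beta\leq1$ if $F$ is Boolean.
\end{lemma}

\begin{proof}
The vertices form ordered layers $V_0,\dots,V_L$, indexed modulo $L+1$. Edges
go from one layer to the next and do not cross. The edges from $V_L$ to $V_0$
are negative. Any other negative edge comes from a flip, so it starts at the
first vertex of a layer.

The edges of a circuit $C$ define bijections $C\cap V_l\to C\cap V_{l+1}$,
which are increasing since edges do not cross. Their composition is an
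increasing permutation of $C\cap V_0$, hence the identity. So $C$ has exactly
one vertex in each layer $V_l$. Let $C_l$ be its position.

Let $C$ and $C'$ be circuits of $H$. If $C_l<C'_l$ then
$C_{l+1}\leq C'_{l+1}$, and symmetrically. So, for each $l$, one of the two
circuits has an edge from position $\max(C_l,C'_l)$ to position
$\max(C_{l+1},C'_{l+1})$. The pointwise maximum of $C$ and $C'$ is thus a
circuit of $H$.

Suppose that $H$ has a circuit, and let $C^*$ be the pointwise maximum of all
its circuits. This is a circuit of $H$, so it is positive. It has exactly one
edge from $V_L$ to $V_0$, so it has another negative edge. Hence $C^*_l=1$ for
some $l$. By maximality, every circuit of $H$ contains the first vertex of
$V_l$, and $\tau(H)=1$.

For the last assertion, apply this to a union of two disjoint positive
circuits, and to $G^x$.
\end{proof}

\subsection{Two levels}

A flip only acts on the first entry, and monotone steps cannot exchange two
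entries. Nevertheless, any entry can be complemented.

\begin{lemma}\label{lem:negate}
For each $i\geq1$, there is a program $P_i$ that complements the last entry of
every word of $\B^i$ and keeps the others. It has at most $3\cdot12^{i-1}-2$
steps, and all its word spaces are binary, of length at most $2i-1$.
\end{lemma}

\begin{proof}
Let $P_1$ be a flip. Given $P_i$, consider a word of length $i+1$ that ends
with $(a,b)$. We do not display the first $i-1$ entries. Write $ab$ for
$a\wedge b$, and put $c=a\vee b$. Below, $\Rightarrow$ runs $P_i$ on the prefix
of length $i$, which complements the first displayed entry. Each $\to$ is a
monotone step that computes the conjunction or the disjunction of two
consecutive entries.
\[
\begin{array}{llll}
(a,b)&\to(a,\ ab,\ b)&\Rightarrow(\bar a,\ ab,\ b)&\to(\bar a\vee b,\ ab,\ b)\\[1mm]
&\Rightarrow(a\bar b,\ ab,\ b)&\to(a\bar b,\ a,\ b)&\to(a\bar b,\ a,\ c)\\[1mm]
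&\Rightarrow(\bar a\vee b,\ a,\ c)&\to(ab,\ a,\ c)&\Rightarrow(\bar a\vee\bar b,\ a,\ c)\\[1mm]
&\to(\bar a\vee\bar b,\ a\bar b,\ c)&\Rightarrow(ab,\ a\bar b,\ c)&\to(a,\ a\bar b,\ c)\\[1mm]
&\Rightarrow(\bar a,\ a\bar b,\ c)&\to(\bar a,\ \bar a\vee\bar b,\ c)&\to(\bar a,\ a\oplus b).
\end{array}
\]
Here $\oplus$ is addition modulo $2$. Let $P_{i+1}$ run this sequence twice. It
sends $(a,b)$ to $(a,\bar a\oplus a\oplus b)=(a,\bar b)$. It consists of $12$
runs of $P_i$, each with two more entries on the right, and $18$ other steps.
Both bounds follow by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:nu}(b)]
Run $P_1,\dots,P_m$ on the prefixes of a word of $\B^m$. This program
complements every word, so its network has $2^m$ fixed points. There are at
most $\frac3{11}12^m$ layers, each with fewer than $2m$ vertices. So there are
at most $\frac{6m}{11}12^m\leq16^m$ components. Lemma~\ref{lem:cylinder} gives
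$\nu^+\leq1$ and $\beta\leq1$, and equality holds by Lemma~\ref{lem:separate}.
Finally, $\tau^+\leq m$ because $V_0$ meets every circuit, and $\tau^+\geq m$
by Theorem~\ref{intro:richard}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{intro:beta}]
Adding components with constant $f_i$ changes neither $\beta$, $\nu^+$ nor the
number of fixed points. So it suffices to use at most $n$ components. The
identity on $\B^t$ has $\beta=t$ and $2^t$ fixed points. If $n\geq16t$, take
$t$ independent copies of the network above, with
$m=\lfloor\log_{16}(n/t)\rfloor$. This gives $\beta=t$ and
$2^{mt}\geq(n/(16t))^{t/4}$ fixed points. In all cases we reach
\[
\max\Big\{2^t,\Big(\frac n{16t}\Big)^{t/4}\Big\}\ \geq\
2^{5t/9}\Big(\frac n{16t}\Big)^{t/9}=\Big(\frac{2n}t\Big)^{t/9}.\qedhere
\]
\end{proof}

\begin{rem}
Let $1\leq k\leq m$. Adding $k-1$ isolated positive loops to the network with
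parameter $m-k+1$ gives $\nu^+=k$, $\tau^+=m$ and $2^m$ fixed points. So no
function of $\nu^+$ and $\tau^+$ improves on $2^{\tau^+}$. In contrast, a
monotone network with $2^{\tau^+}$ fixed points has $\nu^+=\tau^+$; see
\cite{ARS17}.
\end{rem}

\subsection{Three levels}

A third level allows us to sort bits, and hence to add integers written in
unary.

\begin{proof}[Proof of Theorem~\ref{intro:nu}(c)]
Put $R=2^{m+1}$. We first work with words over $\{0,\dots,R\}$ and the
following \emph{moves}:
\begin{enumerate}
\item[(M1)] replace an entry $a$ by two entries $a,a$;
\item[(M2)] replace an entry $a$ by $g(a)$, or two consecutive entries $a,b$ by
$g(a+b)$, where $g:\mathbb Z\to\{0,\dots,R\}$ is non-decreasing;
\item[(M3)] replace the first entry $a$ by $1-a$, provided that $a\in\B$.
\end{enumerate}

\emph{Reflecting integers.} Let $1\leq s\leq m$ and $r=2^s$, and write
$a'=r-1-a$. We build a sequence of moves $Q(i,s)$ which, in every word of
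$\{0,\dots,r-1\}^i$, replaces the last entry $a$ by $a'$ and keeps the others.
Let $Q(1,1)$ be (M3). Below, each $\to$ stands for a bounded number of moves
(M1) and (M2). All the entries computed lie in $\{0,\dots,R\}$, so the
functions $g$ can be truncated to this range.

To obtain $Q(i+1,s)$, act on the last two entries by
\[
(a,b)\to(a,a+b)\Rightarrow(a',a+b)\to(b,a+b)\Rightarrow(b',a+b)\to(b',a),
\]
where $\Rightarrow$ runs $Q(i,s)$ on the prefix of length $i$. We used
$b=a'+(a+b)-(r-1)$ and $a=b'+(a+b)-(r-1)$. Doing this twice gives $(a',b')$,
and a fifth run of $Q(i,s)$ gives $(a,b')$.

To obtain $Q(1,s+1)$ for $s<m$, write $c\in\{0,\dots,2r-1\}$ as $2a+b$, with
$a=\lfloor c/2\rfloor$, and perform
\[
c\to(a,c)\Rightarrow(a',c)\to(a',b)\Rightarrow(a',b')\to2r-1-c.
\]
The two double arrows are $Q(1,s)$ and $Q(2,s)$. We used $b=2a'+c-2(r-1)$ and
$2r-1-c=2a'+b'-(r-2)$.

Each of the two recursions multiplies the number of moves by at most a
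constant. Run $Q(1,m),\dots,Q(m,m)$ on the prefixes of a word of length $m$,
and then add $R-2^m+1$ to each entry. In $2^{O(m)}$ moves, and thus through
words of length $2^{O(m)}$, we obtain
\begin{equation}\label{eq:reflect}
(a_1,\dots,a_m)\mapsto(R-a_1,\dots,R-a_m)
\qquad\text{for all }a_1,\dots,a_m\in\{0,\dots,2^m-1\}.
\end{equation}

\emph{From moves to a program.} Encode an entry $a$ by the block of bits
$1^a0^{R-a}$. A \emph{comparator} replaces two consecutive bits by their
maximum and their minimum, in a prescribed order. It consists of two monotone
steps: merge the bits into their sum, which lies in $\{0,1,2\}$, and then
compute both outputs from this sum.

Given two positions of a block, the bit at the left one is always at least the
bit at the right one. So one comparator exchanges adjacent copies of these two
bits, whatever the value of $a$. Hence $O(R)$ consecutive bits, all copied from
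the same block, can be permuted in any prescribed way by $O(R^2)$ comparators.

For (M1), we duplicate each bit of the block in one monotone step, and then
permute. For (M2), we sort the two blocks together with $O(R^2)$ comparators,
which gives $1^{a+b}0^{2R-a-b}$. The $j$th bit of the block of $g(a+b)$ is
either constant or equal to the bit at position $k_j=\min\{k:g(k)\geq j\}$ of
this word. Since $k_j$ is non-decreasing in $j$, one monotone step produces the
block. The case of a single entry needs no sorting. For (M3), the first block
is $(a,0,\dots,0)$, so a flip suffices.

We encode \eqref{eq:reflect} in this way and, at the end, reverse each block.
The resulting program turns each block $1^{a_i}0^{R-a_i}$ into
$0^{a_i}1^{R-a_i}$. So it complements $2^{m^2}$ words of $\B^{mR}$. Its network
has $2^{O(m)}$ components and at least $2^{m^2}$ fixed points, and $\nu^+=1$ by
Lemmas~\ref{lem:separate} and~\ref{lem:cylinder}.
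\end{proof}

\section{Comments}\label{sec:comments}

\subsection{Comparison with the earlier bounds}\label{sec:compare}

Consider a program on $\B^w$ made of identical rounds, numbered $2,\dots,w$. A
round consists of $w$ steps replacing each $y_j$ with $j<w$ by
$y_j\wedge y_{j+1}$, then a flip, then $w$ steps replacing each $y_j$ with
$j>1$ by $y_{j-1}\wedge y_j$. Its network has $n=\Theta(w^3)$ components, and
the local graph at the state $(1,\dots,1)$ is the whole of $G(F)$.

For $2\leq p\leq w$, some positive circuit stays at position $p$ except in
round $p$, where it moves to position $1$, takes the flip and comes back. Each
vertex lies on at most two of these $w-1$ circuits, so $\tau^+\geq(w-1)/2$. The
bounds of Theorems~\ref{intro:ars} and~\ref{theo:richard} are therefore
$2^{\Omega(n^{1/3})}$. By Lemma~\ref{lem:cylinder}, the bound of
Theorem~\ref{intro:beta} is $n+1$.

\subsection{Sharpness of the main result}

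Let $1\leq t<n$, and define a Boolean network by $f_i(x)=1$ if and only if
$\sum_{j\neq i}x_j<t$. Its attractors are the $\binom nt$ states with $t$ ones:
these are fixed, and any other state has a transition that brings its number
of ones closer to $t$. All the edges are negative, so the set of ones of $x$ is
a feedback set at $x$. Corollary~\ref{cor:ball} gives
$\sum_{j\leq t}\binom nj$. For fixed $t$, this is exact up to a factor
$1+O(1/n)$. On the other hand, any two vertices form a positive circuit in
some local graph, so Theorem~\ref{theo:richard} gives no better than $2^{n-1}$.

\subsection{One set for each local graph}

One might try to improve Theorem~\ref{theo:richard} differently, by letting $I$
depend on the local graph. This fails even when $|I|=1$.

By the Gilbert bound, there is a code $c:\B^d\to\B^N$ with $N=O(d)$ and minimum
distance greater than $4d+2$. For $1\leq i\leq d$, let $g_i(y)=1$ if and only
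if $y$ is within distance $2i$ of some $c(a)$ with $a_i=1$. The network
$F(a,y)=(g(y),c(a))$ has the $2^d=2^{\Omega(n)}$ fixed points $(a,c(a))$.

Suppose that the vertex of $a_i$ has an incoming edge in the local graph at
$(a,y)$. Then $y$ is at distance $2i$ or $2i+1$ from a codeword. At most one
codeword is within distance $2d+1$ of $y$, so this happens for at most one $i$.
Every circuit passes through one of the vertices $a_i$. Hence, in each local
graph, a single vertex meets all the circuits.

\subsection{The exponent}

For fixed $k\geq1$, the maximal number of attractors of a Boolean network with
$\nu^+\leq k$ lies between $(n/(16k))^{k/4}$ and $(n+1)^{h(k)}$. We have not
determined the exact exponent. In particular, we do not know whether it is
linear in $k$, as it is for the parameter $\beta$. With three levels and
$\nu^+$ bounded, we do not know whether a quasi-polynomial upper bound holds.

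\begin{thebibliography}{99}

\bibitem{A08} J. Aracena, Maximum number of fixed points in regulatory Boolean
networks, \emph{Bull. Math. Biol.} 70 (2008) 1398--1409.

\bibitem{ADG04} J. Aracena, J. Demongeot, E. Goles, Positive and negative
circuits in discrete neural networks, \emph{IEEE Trans. Neural Networks} 15
(2004) 77--83.

\bibitem{ARS17} J. Aracena, A. Richard, L. Salinas, Number of fixed points and
disjoint cycles in monotone Boolean networks, \emph{SIAM J. Discrete Math.} 31
(2017) 1702--1725.

\bibitem{C26} V. Campos, A. Ibiapina, R. Lopes, R. Nogueira, I. Sau, Toward a
human-friendly proof of a polynomial bound for the Directed Grid Theorem,
arXiv:2611.34710 (2026).

\bibitem{GRR15} M. Gadouleau, A. Richard, S. Riis, Fixed points of Boolean
networks, guessing graphs, and coding theory, \emph{SIAM J. Discrete Math.} 29
(2015) 2312--2335.

\bibitem{GKKW} M. Gorsky, K. Kawarabayashi, S. Kreutzer, S. Wiederrecht,
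Packing even directed circuits quarter-integrally, arXiv:2311.16816 (2023).

\bibitem{M93} W. McCuaig, Intercyclic digraphs, in: \emph{Graph Structure
Theory}, Contemp. Math. 147 (1993) 203--245.

\bibitem{RRST} B. Reed, N. Robertson, P. Seymour, R. Thomas, Packing directed
circuits, \emph{Combinatorica} 16 (1996) 535--554.

\bibitem{RRT08} \'E. Remy, P. Ruet, D. Thieffry, Graphic requirements for
multistability and attractive cycles in a Boolean dynamical framework,
\emph{Adv. Appl. Math.} 41 (2008) 335--350.

\bibitem{R09} A. Richard, Positive circuits and maximal number of fixed points
in discrete dynamical systems, \emph{Discrete Appl. Math.} 157 (2009)
3281--3288; arXiv:0807.4229.

\bibitem{R18} A. Richard, Fixed points and connections between positive and
negative cycles in Boolean networks, \emph{Discrete Appl. Math.} 243 (2018)
1--10; arXiv:1509.07702.

\bibitem{R19} A. Richard, Positive and negative cycles in Boolean networks,
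\emph{J. Theoret. Biol.} 463 (2019) 67--76.

\bibitem{RC07} A. Richard, J.-P. Comet, Necessary conditions for
multistationarity in discrete dynamical systems, \emph{Discrete Appl. Math.}
155 (2007) 2403--2413.

\bibitem{SSYZ} R. Samei, P. Semukhin, B. Yang, S. Zilles, Sauer's bound for a
notion of teaching complexity, in: \emph{Algorithmic Learning Theory}, 2012.

\bibitem{T25} V.-G. Trinh, S. Pastva, J. Rozum, K. H. Park, R. Albert, On the
number of asynchronous attractors in AND-NOT Boolean networks,
arXiv:2503.19147 (2025).

\end{thebibliography}

\end{document}
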